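\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,enumitem}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\KYu}{\widetilde K}
\newcommand{\repKYu}{\widetilde\rho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cind}{c-ind}

\begin{document}
\title{A short proof that Yu's representations are supercuspidal}
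\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a tamely ramified reductive group over a non-archimedean local field of odd residual characteristic. We give a short proof that every representation produced by Yu's construction is irreducible and supercuspidal. We assume neither Yu's theorem on the intertwining of generic characters nor G\'erardin's theorem on parabolic restrictions of the Weil representation. The former is obtained from the Iwahori--Bruhat decomposition by a contraction argument, and the latter is replaced by a computation with one vector.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Yu (\cite{Yu}) attached to certain data for a tame $p$-adic group $G$ a representation $\repKYu$ of an open subgroup $\KYu\subset G(F)$, and asserted that its compact induction is irreducible and supercuspidal. Spice found that the argument was affected by a misprint in \cite{Gerardin}. Fintzen (\cite{Fi}) then disproved two of Yu's intermediate statements and gave a correct proof of the assertion itself. Her proof rests on two substantial results: Yu's theorem on the intertwining of generic characters (\cite[Theorem~9.4]{Yu}), and the corrected form of G\'erardin's description of the Weil--Heisenberg representation on a maximal parabolic subgroup (\cite[Theorem~2.4(b)]{Gerardin}).

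Other routes have been found since. Fintzen, Kaletha and Spice (\cite{FKS}) restore Yu's statements by twisting the construction by a subtle quadratic character. Takaya (\cite{Takaya}) treats the twisted construction one step at a time, after describing the parabolic restrictions of twisted Weil--Heisenberg representations. Fintzen and Schwein (\cite{FS}) avoid G\'erardin's result within a more general theory. Their argument needs a residue field with more than three elements, and for $\bF_3$ they refer to \cite{Yu} and \cite{Fi}.

Here we prove \cite[Theorem~3.1]{Fi} in full, without assuming either of the two results. From \cite{Yu} we take only the construction of $\repKYu$ and generalities about filtration subgroups. Two observations make the proof short.

The first concerns the core of Yu's intertwining theorem: an element $g$ that conjugates one small perturbation of a generic linear form on a twisted Levi subgroup $H'$ to another must lie in $H'$. Yu approaches this through regular semisimple elements of the dual Lie algebra. We note instead that, over a splitting field, the Iwahori--Bruhat decomposition gives $g\in IH'I$ at once. The hypothesis on $g$ is invariant under conjugation by the center of $H'$, and letting this center contract $I$ gives $g\in H'$ (Lemma~\ref{Lemma-rigid}).

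The second is that the rest of the proof is a statement about fixed vectors of a single unipotent radical $N$ (Proposition~\ref{Prop-N}). All characters in the input are trivial on $N$, so they drop out. The symplectic geometry reduces to the inclusion $[N,P]\subset N$. Of the Weil representation we need only its action on the line fixed by a Lagrangian subspace (Lemma~\ref{Lemma-Weil}).

Several ideas are borrowed. The division of the proof into two parts is that of \cite{Yu} and \cite{Fi}. Playing the cuspidality of the depth-zero datum against the direction from $x$ to $g.x$ in the building is Fintzen's idea, which extends the depth-zero argument of \cite{MP}. Steps~1 and~2 of Proposition~\ref{Prop-generic} follow \cite[\S\S8--9]{Yu} and go back to \cite{Howe} and \cite{Adler}. The Iwahori--Bruhat decomposition is a familiar tool for intertwining problems, see for example \cite{Roche}. Lemma~\ref{Lemma-Weil} is the consequence of G\'erardin's theorem that is used in \cite{Fi}; for related computations in a Schr\"odinger model see \cite{Hakim}.

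\medskip
\noindent\textbf{Conventions and notation.}
We follow \cite{Fi}. The local field $F$ has residual characteristic $p\neq2$, ring of integers $\cO$, maximal ideal $\cP=\varpi\cO$ and valuation with $\val(\varpi)=1$. We fix a character $\varphi$ of $F$ that is trivial on $\cP$ but not on $\cO$. Reductive groups are connected, and representations are smooth and complex.

Let $H$ be a reductive $F$-group that splits over a tame extension, with Lie algebra $\fh$ and enlarged building $\sB(H,F)$. The Moy--Prasad filtrations at $x$ are $H_{x,t}$, $\fh_{x,t}$ and $\fh^*_{x,t}$, and over an extension $E$ they are $H(E)_{x,t}$ and so on. The stabilizer in $H(F)$ of the image of $x$ in the reduced building is $H_{[x]}$. We write $gZ$ and $gY$ for the adjoint and coadjoint actions.

For a cocharacter $\lambda$, we denote by $P_\lambda=M_\lambda N_\lambda$ the rational points of the associated parabolic subgroup. Here $M_\lambda$ centralizes $\lambda$, and $N_\lambda$ consists of the $h$ with $\lambda(\varpi)^mh\lambda(\varpi)^{-m}\to1$ as $m\to\infty$.

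We use the following standard facts (see \cite{BT}, \cite{MP}, \cite[\S1]{Adler}, \cite[\S\S1--2]{Yu} and \cite{KP}).
\begin{enumerate}[label=(B\arabic*),ref=B\arabic*]
\item\label{B-tame} Any two points of $\sB(H,F)$ lie in the apartment $\sA(S,F)$ of a maximal split torus $S$. There is a maximal torus $T\supset S$, split by a finite tame Galois extension $E$, with $\sA(S,F)\subset\sA(T,E)$. The filtrations of $\fh$ and $\fh^*$, and the groups $H_{x,t}$ with $t>0$, are the Galois invariants of their analogues over $E$. Moreover $H_{x,0}\subset H(E)_{x,0}$.
\item\label{B-MP} For $0<s\le t\le 2s$ there is an isomorphism $H_{x,s}/H_{x,t}\simeq\fh_{x,s}/\fh_{x,t}$, compatible with conjugation and tame Galois descent. If $x\in\sA(T,E)$, it is given over $E$ by the usual parametrizations of $T$ and its root groups. If $k\in H_{x,s}$ corresponds to $Z\in\fh_{x,s}$ modulo depth $s+$, and $Y\in\fh^*_{x,d}$, then $kY\equiv Y+\ad^*(Z)Y$ modulo $\fh^*_{x,(s+d)+}$.
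\item\label{B-Iwahori} Let $\lambda\in X_*(T)$. Let $Q\subset H(E)$ be an Iwahori subgroup at a chamber of $\sA(T,E)$, or the group attached to a point of $\sA(T,E)$ and a positive concave function. Then $Q=(Q\cap N_{-\lambda})(Q\cap M_\lambda)(Q\cap N_\lambda)$, with unique factors. For these groups, and for $Q=H(E)_{x,0}$ with $x\in\sA(T,E)$, the group $Q\cap N_\lambda$ is the product of its root subgroups. If $Q$ is an Iwahori subgroup, then $H(E)=Q\,N_H(T)(E)\,Q$.
\item\label{B-radical} Suppose that $x\in\sA(S,F)$ maps to a vertex of the reduced building and that $\lambda\in X_*(S)$ is not central. Then the image of $H_{x,0}\cap N_\lambda$ in the finite reductive group $H_{x,0}/H_{x,0+}$ is the unipotent radical of a proper parabolic subgroup.
\end{enumerate}

\section{Yu's construction of representations}

This section fixes notation for the objects defined in \cite{Yu}, indexed as in \cite[\S2]{Fi}. Throughout, $G$ is a reductive $F$-group that splits over a tame extension.

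\subsection{The input}\label{Section-input}

We are given $n\ge0$ and the following data.
\begin{enumerate}[label=(\alph*)]
\item Twisted Levi subgroups $G=G_1\supseteq G_2\supsetneq\dots\supsetneq G_{n+1}$, split over a tame extension, with $Z(G_{n+1})/Z(G)$ anisotropic.
\item A point $x\in\sB(G_{n+1},F)\subset\sB(G,F)$ that maps to a vertex of the reduced building of $G_{n+1}$.
\item Real numbers $r_1>\dots>r_n>0$.
\item An irreducible representation $(\rho,V_\rho)$ of $(G_{n+1})_{[x]}/(G_{n+1})_{x,0+}$ whose restriction to $(G_{n+1})_{x,0}/(G_{n+1})_{x,0+}$ is cuspidal.
\item For $1\le i\le n$, a character $\phi_i$ of $G_{i+1}(F)$ of depth $r_i$, trivial on $(G_{i+1})_{x,r_i+}$, which is $G_i$-generic relative to $x$ if $G_i\ne G_{i+1}$.
\end{enumerate}

To spell out genericity (\cite[\S\S8--9]{Yu}), write $H=G_i$, $H'=G_{i+1}$ and $r=r_i$. Choose a maximal torus $T\subset H'$, split by a finite tame Galois extension $E$, with $x\in\sA(T,E)$, and let $\ft$ be its Lie algebra. We have $\fh=\fh'\oplus\fr$, where $\fr\otimes E$ is the sum of the root spaces for $\Phi(H,T)\setminus\Phi(H',T)$. Dually $\fh^*=\fh'^*\oplus\fr^*$, and both decompositions respect the filtrations at $x$.

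Genericity means that $\phi_i$ is given on $H'_{x,r}/H'_{x,r+}\simeq\fh'_{x,r}/\fh'_{x,r+}$ by $\varphi\circ X$, for an $H'$-invariant element $X\in\fh'^*_{x,-r}$ with the following properties.
\begin{enumerate}[label=(GE\arabic*),ref=GE\arabic*,leftmargin=4em]
\item\label{GE1} $\val X(d\alpha^\vee(1))=-r$ for all $\alpha\in\Phi(H,T)\setminus\Phi(H',T)$.
\item\label{GE2} The stabilizer of $X|_\ft$ modulo $\ft^*(E)_{(-r)+}$ in the Weyl group of $H$ is the Weyl group of $H'$.
\end{enumerate}
As it is $T$-invariant, $X$ vanishes on every root space.

\subsection{The construction}

Keep this notation. Let $J_i=(G_i)_{x,r_i,\frac{r_i}2}$ be the group of $F$-points in the subgroup of $H(E)$ generated by $T(E)_r$, the $U_\alpha(E)_{x,r}$ for $\alpha\in\Phi(H',T)$, and the $U_\alpha(E)_{x,\frac r2}$ for the other roots of $H$. Define $J_i^+=(G_i)_{x,r_i,\frac{r_i}2+}$ in the same way with $\frac r2+$ in place of $\frac r2$. The group
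\[
\KYu=(G_1)_{x,\frac{r_1}2}\cdots(G_n)_{x,\frac{r_n}2}(G_{n+1})_{[x]}=J_1\cdots J_n\,(G_{n+1})_{[x]}
\]
is open, contains the center of $G(F)$, and is compact modulo the center.

If $H\ne H'$, then under (\ref{B-MP}) the group $J_i^+$ is the preimage in $H_{x,\frac r2+}$ of $\fj/\fh_{x,r+}$, where
\[
\fj=\fh'_{x,r}\oplus\fr_{x,\frac r2+},
\]
and $\varphi\circ X$ defines a character $\hat\phi_i$ of $J_i^+$. If $H=H'$, then $J_i=J_i^+=H_{x,r}$ and $\hat\phi_i$ is the restriction of $\phi_i$.

Identify the $p$-th roots of unity with $\bF_p$. Then $V_i=J_i/J_i^+$ is a symplectic $\bF_p$-space under $\langle a,b\rangle=\hat\phi_i(aba^{-1}b^{-1})$. The group $(G_{n+1})_{[x]}/(G_{n+1})_{x,0+}$ acts on it by conjugation. For a symplectic $\bF_p$-space $V$, let $V^\sharp=V\times\bF_p$ with product $(v,c)(v',c')=(v+v',c+c'+\frac12\langle v,v'\rangle)$.

Yu's special isomorphism (\cite[Proposition~11.4]{Yu}) is a $(G_{n+1})_{[x]}$-equivariant surjection $j_i:J_i\to V_i^\sharp$ that lifts $J_i\to V_i$ and equals $(0,\hat\phi_i)$ on $J_i^+$. It is the restriction of the analogous map over $E$. That map is defined by sending the product of the positive root subgroups, and likewise that of the negative ones, to elements with second coordinate $0$. It depends neither on $T$ nor on the system of positive roots.

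The Heisenberg representation of $V^\sharp$ is the irreducible representation whose central character is our identification of $\bF_p$ with the $p$-th roots of unity. For a Lagrangian subspace $\Lambda$, the vectors fixed by $\Lambda\times\{0\}$ form a line. The Weil--Heisenberg representation (\cite{Gerardin}) is the extension to $\Sp(V)\ltimes V^\sharp$. This extension is unique unless $p=3$ and $\dim V=2$. In that case it is the one for which the unipotent elements stabilizing $\Lambda$ act trivially on this line.

Let $(\omega_i,V_{\omega_i})$ be the Weil--Heisenberg representation for $V_i$. We let $J_i$ act on it through $j_i$, and $(G_{n+1})_{[x]}$ through $\Sp(V_i)$. For $1\le i\le n+1$, let $\chi_i$ be the character $\prod_{l<i}\phi_l$ of $G_i(F)$. Then Yu's representation $\repKYu$ of $\KYu$ on $V_\rho\otimes V_{\omega_1}\otimes\dots\otimes V_{\omega_n}$ is given by
\begin{align}
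\repKYu(h)&=\chi_i(h)\cdot1\otimes\dots\otimes\omega_i(h)\otimes\dots\otimes1 &&(h\in J_i),\label{eqn-J}\\
\repKYu(k)&=\chi_{n+1}(k)\cdot\rho(k)\otimes\omega_1(k)\otimes\dots\otimes\omega_n(k)&&(k\in(G_{n+1})_{[x]}).\label{eqn-K}
\end{align}
This is the representation $\rho\otimes\kappa$ of \cite[\S2]{Fi}. Indeed, the character denoted there by $\hat\phi_l$ restricts on $J_i$ to $\phi_l$ if $l<i$, and to the trivial character if $l>i$.

\section{Proof of irreducibility and supercuspidality}

\begin{Thm}\label{Thm-main}
For every input as in Section~\ref{Section-input}, the representation $\cind_{\KYu}^{G(F)}\repKYu$ is irreducible and supercuspidal.
\end{Thm}

Recall that $g\in G(F)$ \emph{intertwines} $\repKYu$ if $\Hom_{\KYu\cap g\KYu g^{-1}}({}^g\repKYu,\repKYu)\neq0$, where ${}^g\repKYu(h)=\repKYu(g^{-1}hg)$. This depends only on $\KYu g\KYu$. By the usual criterion (\cite[\S11.4]{BH}), the theorem follows once we know that $\repKYu$ is irreducible and is intertwined only by elements of $\KYu$.

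\begin{Lemma}\label{Lemma-irreducible}
$\repKYu$ is irreducible.
\end{Lemma}
\begin{proof}
Let $A$ be the span of $\repKYu(\KYu)$. By \eqref{eqn-J} and Burnside's theorem, $A$ contains $1\otimes\End(\bigotimes_iV_{\omega_i})$. By \eqref{eqn-K} it then contains every $\rho(k)\otimes1$, and hence $\End(V_\rho)\otimes1$. So $A$ is the full endomorphism algebra.
\end{proof}

\subsection{Generic characters}

Fix $i$ with $G_i\ne G_{i+1}$, and let $H,H',r,X,T,E,\fr,\fj$ be as above.

\begin{Lemma}\label{Lemma-rigid}
If $Y,Y'\in X+\fh'^*_{x,(-r)+}$ and $g\in H(F)$ satisfy $gY=Y'$, then $g\in H'(F)$.
\end{Lemma}
\begin{proof}
We work over $E$. Choose $z$ in an open chamber of $\sA(T,E)$, so close to $x$ that $Y$ and $Y'$ lie in $C:=X+\fh^*(E)_{z,(-r)+}$. The Iwahori subgroup $I=T(E)_0H(E)_{z,0+}$ preserves $C$, since $T$ fixes $X$ and $X\in\fh^*(E)_{z,-r}$. We claim that for $h\in H(E)$,
\begin{equation}\label{eqn-Bruhat}
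hC\cap C\ne\emptyset\quad\Longrightarrow\quad h\in I\,H'(E)\,I.
\end{equation}
By the Iwahori--Bruhat decomposition we may suppose that $h$ normalizes $T$. All elements of $C$ restrict to $X|_\ft$ modulo $\ft^*(E)_{(-r)+}$. Thus $h$ fixes this class, and $h\in H'(E)$ by (\ref{GE2}).

Choose $\mu\in X_*(T)$ with $M_\mu=H'(E)$, and put $a=\mu(\varpi)$. Since $a$ is central in $H'$, it fixes $Y$ and $Y'$. So $a^{-m}ga^m$ takes $Y$ to $Y'$ for every $m$. By \eqref{eqn-Bruhat} and (\ref{B-Iwahori}),
\[
a^{-m}ga^m\in I\,H'(E)\,I\subset(I\cap N_\mu)\,P_{-\mu}\,(I\cap N_\mu).
\]
Hence $u_mgv_m\in P_{-\mu}$ for some $u_m,v_m\in a^m(I\cap N_\mu)a^{-m}$. As $m\to\infty$ we have $u_m,v_m\to1$, and $P_{-\mu}$ is closed, so $g\in P_{-\mu}$. The same argument for $-\mu$ gives $g\in P_\mu$. Finally $P_\mu\cap P_{-\mu}=H'(E)$.
\end{proof}

We deduce the part of \cite[Theorem~9.4]{Yu} that we need.

\begin{Prop}\label{Prop-generic}
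If $g\in H(F)$ intertwines the character $\hat\phi_i$ of $J_i^+$, then $g\in H_{x,\frac r2}H'(F)H_{x,\frac r2}$.
\end{Prop}
\begin{proof}
For a lattice $A\subset\fh$, put $A^\bullet=\{Y\in\fh^*\mid Y(A)\subset\cP\}$. Then $\fj^\bullet=\fh'^*_{x,(-r)+}\oplus\fr^*_{x,-\frac r2}$.

\emph{Step 1: $g$ takes some element of $X+\fj^\bullet$ into $X+\fj^\bullet$.}
Put $y=g.x$ and $s=\frac r2+$, and let $Z\in\fj\cap g\fj$. We first find $h\in H_{x,s}\cap H_{y,s}$ that corresponds to $Z$ modulo depth $r+$ at both $x$ and $y$.

By (\ref{B-tame}), $x$ and $y$ lie in the apartment of a maximal torus split by a tame Galois extension $E'$. Over $E'$, lift the toral and root components of $Z$ and multiply the lifts. This gives such an element in $H(E')$. The set of all such elements is a Galois-stable coset of $Q=H(E')_{x,r+}\cap H(E')_{y,r+}$. The graded pieces of $Q$ for the filtration at $x$ are vector spaces over the residue field of $E'$ with semilinear Galois action. As $E'/F$ is tame, it follows that $H^1(\Gal(E'/F),Q)=1$. So the coset contains a rational point $h$.

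Both $h$ and $g^{-1}hg$ lie in $J_i^+$, so
\[
\varphi(X(Z))=\hat\phi_i(h)=\hat\phi_i(g^{-1}hg)=\varphi((gX)(Z)).
\]
As $Z$ was arbitrary, $X-gX\in(\fj\cap g\fj)^\bullet=\fj^\bullet+g\fj^\bullet$, which is the claim.

\emph{Step 2: every $H_{x,\frac r2}$-orbit in $X+\fj^\bullet$ meets $X+\fh'^*_{x,(-r)+}$.}
The set $X+\fj^\bullet$ is stable under $H_{x,\frac r2}$, because $\fh^*_{x,-\frac r2}\subset\fj^\bullet$. By compactness, a given orbit contains an element $Y$ whose component $Y_\fr\in\fr^*$ is as deep as possible. Suppose that $Y_\fr\ne0$, and write its depth as $t-r$ with $t\ge\frac r2$.

Over $E$, the map $Z\mapsto\ad^*(Z)X$ sends the root line of $\alpha$ to the dual of the root line of $-\alpha$. In a Chevalley basis it does so with coefficient $\pm X(d\alpha^\vee(1))$. By (\ref{GE1}) and (\ref{B-tame}) it is therefore a bijection $\fr_{x,t}\to\fr^*_{x,t-r}$. Choose $Z\in\fr_{x,t}$ with $\ad^*(Z)X=-Y_\fr$, and $k\in H_{x,t}$ corresponding to $Z$. Since $Y-X\in\fh^*_{x,(-r)+}$, (\ref{B-MP}) gives $kY\equiv Y-Y_\fr$ modulo $\fh^*_{x,(t-r)+}$. This contradicts the choice of $Y$. Hence $Y_\fr=0$.

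By the two steps, there are $k,k'\in H_{x,\frac r2}$ such that $k'gk$ takes some element of $X+\fh'^*_{x,(-r)+}$ to another. Now apply Lemma~\ref{Lemma-rigid}.
\end{proof}

\subsection{Fixed vectors of unipotent radicals}

Let $(\omega,V_\omega)$ be the Weil--Heisenberg representation for a symplectic $\bF_p$-space $V$. For $v\in V$ we abbreviate $\omega(v,0)$ to $\omega(v)$.

\begin{Lemma}\label{Lemma-Weil}
Let $L\subset V$ be a totally isotropic subspace, and let $u\in\Sp(V)$ have $p$-power order and satisfy $(u-1)L^\perp\subset L$. Then $u$ acts trivially on the space $V_\omega^L$ of vectors fixed by $L\times\{0\}$.
\end{Lemma}
\begin{proof}
Choose a Lagrangian $\Lambda\supset L$ and a vector $\delta$ spanning $V_\omega^\Lambda$. Since $\Lambda\subset L^\perp$, the element $u$ stabilizes $\Lambda$. We have $\omega(u)\delta=\delta$. If $p=3$ and $\dim V=2$, this holds by definition. Otherwise the stabilizer $\GL(\Lambda)\ltimes\Sym^2\Lambda$ of $\Lambda$ has commutator subgroup $\SL(\Lambda)\ltimes\Sym^2\Lambda$, which contains $u$ and acts trivially on the line $V_\omega^\Lambda$.

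The vectors $\omega(v)\delta$ with $v\in V$ span $V_\omega$, and $L$ acts on $\omega(v)\delta$ by the character $\langle\,\cdot\,,v\rangle$. So those with $v\in L^\perp$ span $V_\omega^L$. For such $v$, the vector $uv-v$ lies in $L$ and is orthogonal to $v$. Therefore
\[
\omega(u)\omega(v)\delta=\omega(uv)\delta=\omega(v)\omega(uv-v)\delta=\omega(v)\delta.\qedhere
\]
\end{proof}

\begin{Prop}\label{Prop-N}
Let $S$ be a maximal split torus of $G_{n+1}$ with $x\in\sA(S,F)$. Let $\lambda\in X_*(S)$ and $N=N_\lambda\subset G(F)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\repKYu$ is trivial on $(G_{n+1})_{x,0+}\cap N$ and on each $J_i^+\cap N$.
\item If $\lambda$ is not central in $G_{n+1}$, then no non-zero vector of $\repKYu$ is fixed by $(G_{n+1})_{x,0}\cap N$ and by all the $J_i\cap N$.
\end{enumerate}
\end{Prop}
\begin{proof}
Conjugation by $\lambda(\varpi)\in G_i(F)$ contracts $N$, so every smooth character of $G_i(F)$ is trivial on $G_i(F)\cap N$. In particular we may ignore the factors $\chi_i$ in \eqref{eqn-J} and \eqref{eqn-K}. Moreover,
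\begin{equation}\label{eqn-j}
j_i(J_i\cap N)\subset V_i\times\{0\}.
\end{equation}
If $G_i=G_{i+1}$, this is the triviality of $\phi_i$ on $N$. Otherwise it is the definition of $j_i$, for a torus $T\supset S$ as in (\ref{B-tame}) and a positive system containing the roots of $N$. Thus $j_i$ is trivial on $J_i^+\cap N$. Since $(G_{n+1})_{x,0+}$ acts trivially on $V_\rho$ and on each $V_i$, we obtain (a).

For (b), let $L_i^-$, $V_i^0$ and $L_i$ be the images in $V_i$ of $J_i\cap N_{-\lambda}$, $J_i\cap M_\lambda$ and $J_i\cap N$. The factorization (\ref{B-Iwahori}) descends to $F$ because it is unique, so $V_i=L_i^-+V_i^0+L_i$. We have
\[
[J_i\cap N,\,J_i\cap P_\lambda]\subset J_i^+\cap N\subset\ker j_i,
\]
so $L_i$ is orthogonal to $V_i^0+L_i$. Likewise $L_i^-$ is orthogonal to $L_i^-+V_i^0$. A vector of $L_i^-$ orthogonal to $L_i$ is thus orthogonal to $V_i$, hence zero. This shows that $L_i^\perp=V_i^0+L_i$.

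The pro-$p$ group $U=(G_{n+1})_{x,0}\cap N$ normalizes $J_i$, so $[U,J_i\cap P_\lambda]\subset J_i\cap N$. In other words, $(u-1)L_i^\perp\subset L_i$ for $u\in U$. By Lemma~\ref{Lemma-Weil}, $U$ acts trivially on $V_{\omega_i}^{L_i}$.

By \eqref{eqn-J} and \eqref{eqn-j}, the vectors fixed by all the $J_i\cap N$ form the space $V_\rho\otimes\bigotimes_iV_{\omega_i}^{L_i}$. By \eqref{eqn-K}, $U$ acts on this space through $\rho\otimes1$. But $V_\rho^U=0$, by (\ref{B-radical}) and the cuspidality of $\rho$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm-main}}]
Let $g\in G(F)$ intertwine $\repKYu$. In view of Lemma~\ref{Lemma-irreducible}, it remains to show that $g\in\KYu$.

Suppose that $g\in G_i(F)$, where $i\le n$ and $G_i\ne G_{i+1}$. By \eqref{eqn-J}, $J_i^+$ acts through the character $\chi_i\hat\phi_i$. As $\chi_i$ is a character of all of $G_i(F)$, the element $g$ intertwines $\hat\phi_i$. By Proposition~\ref{Prop-generic}, $\KYu g\KYu$ meets $G_{i+1}(F)$. By induction on $i$ we may therefore assume that $g\in G_{n+1}(F)$.

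Put $y=g.x$, and choose $S\subset T\subset G_{n+1}$ and $E$ as in (\ref{B-tame}) with $x,y\in\sA(S,F)$. The roots of $G$ restrict to rational linear forms on $X_*(S)\otimes\mathbb R$. So there is $\lambda\in X_*(S)$ on which each root has the same sign (positive, negative or zero) as on $y-x$. Let $N=N_\lambda$. For every root $\alpha$ of $N$ and every real $t$ we have $U_\alpha(E)_{x,t}\subset U_\alpha(E)_{y,t+}$. By (\ref{B-tame}) and (\ref{B-Iwahori}), it follows that
\[
J_i\cap N\subset gJ_i^+g^{-1}\qquad\text{and}\qquad(G_{n+1})_{x,0}\cap N\subset g(G_{n+1})_{x,0+}\,g^{-1}.
\]
The apartment of $g^{-1}Sg$ contains $g^{-1}.y=x$, so Proposition~\ref{Prop-N}(a) applies to $g^{-1}Ng$. It shows that ${}^g\repKYu$ is trivial on the groups $J_i\cap N$ and $(G_{n+1})_{x,0}\cap N$. These groups therefore fix the image of a non-zero intertwiner ${}^g\repKYu\to\repKYu$ pointwise.

By Proposition~\ref{Prop-N}(b), $\lambda$ is central in $G_{n+1}$. Hence all roots of $G_{n+1}$ vanish on $y-x$, which means that $g\in(G_{n+1})_{[x]}\subset\KYu$.
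\end{proof}

\end{document}
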